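\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\Rea{\operatorname{Re}}
\def\Ima{\operatorname{Im}}
\def\dist{\operatorname{dist}}
\def\C{{\mathbf{C}}}
\def\R{{\mathbf{R}}}
\def\e{\varepsilon}
\newcommand{\head}[1]{\vspace{.1in}\begin{center}{\bf #1}\end{center}\nopagebreak}
\newcommand{\stat}[2]{\vspace{.1in}\noindent{\bf #1.} {\em #2}\vspace{.1in}}
\begin{document}
\title{On the number of bright images produced by several elliptic galaxies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
A gravitational lens made of $N$ disjoint round galaxies produces
at most $5N$ isolated bright images. For elliptic galaxies with isothermal
density the lens equation is transcendental. We prove a bound linear
in $N$ when the dimensions and masses of the galaxies, and the shear,
stay in a fixed range. In general no linear bound holds: $N$ disjoint
galaxies of one fixed shape can produce a constant times $N^2$
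bright images. For ellipsoidal shells this order is exact.
\end{abstract}

\head{1. Introduction}

Let $E_1,\dots,E_N$ be disjoint closed ellipses in the complex plane,
with centers $z_j$, foci $z_j\pm c_j$ and semiaxes $a_j>b_j$.
Our subject is the equation
\begin{equation}\label{lens}
\overline z=F(z),\qquad
F(z)=\alpha z+\overline w+\sum_{j=1}^N\varphi_j(z),
\end{equation}
where $\alpha,w\in\C$ and
$$\varphi_j(z)=\frac{m_j}{c_j}\arcsin\frac{c_j}{z-z_j},\qquad m_j>0.$$
We take the branch which is holomorphic off the focal segment
$I_j=[z_j-c_j,z_j+c_j]$ and vanishes at infinity.
The solutions outside the ellipses are the {\em bright images} of a
point source $w$, seen through $N$ {\em isothermal} galaxies of masses $m_j$
in an external shear $\alpha$; see \cite{FKK,KL}.
An image is {\em non-degenerate} if $|F'|\neq1$ there.

More generally, consider a galaxy $E$ centered at $0$, with foci $\pm c$
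and mass $m$, whose density is constant on the boundary of each ellipse
$rE$, $0<r<1$, and zero outside $E$. Its contribution to $F$ is
$$\varphi(z)=m\int_0^1\frac{d\mu(r)}{\sqrt{z^2-c^2r^2}},$$
where the probability measure $\mu$ describes the distribution
of mass in $r$. The isothermal profile is $d\mu=dr$. We also consider
the {\em uniform} profile $d\mu=2r\,dr$, and the {\em shell} profile
$d\mu=r(1-r^2)^{-1/2}dr$, which is the projection of a thin layer
between two homothetic ellipsoids. In these three cases $\varphi'(z)$ equals
\begin{equation}\label{profiles}
-\frac{m}{z\sqrt{z^2-c^2}},\qquad
\frac{2m}{c^2}\left(1-\frac{z}{\sqrt{z^2-c^2}}\right),\qquad
-\frac{m}{z^2-c^2},
\end{equation}
respectively. Each time $\varphi(z)=\int d\nu(\zeta)/(z-\zeta)$, where
$\nu$ has total mass $m$ and positive density on the focal segment.

Two special cases are well understood. The first is that of round
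galaxies, for which $F$ is rational, whatever the profile.
Khavinson and Neumann \cite{KN} showed that then there are at most
$5N-5$ bright images if $\alpha=0$ and $N\geq2$, and at most $5N$ if
$\alpha\neq0$. The first bound is attained \cite{Rhie}.
The second case is $N=1$. A uniform galaxy gives at most $4$
isolated bright images \cite{FKK}. For an isothermal galaxy without shear,
Khavinson and Lundberg \cite{KL} found the bound $8$, and Bergweiler and
Eremenko \cite{BE} the sharp bound $6$.

Fassnacht, Keeton and Khavinson \cite[Section 7]{FKK} posed the problem
of the maximal number of images for a lens consisting of several elliptic
masses. The round case suggests a linear answer.
We show that this is correct for comparable isothermal galaxies, and false in general.

\stat{Theorem 1}{For every $\Lambda\geq1$ there is a constant $C(\Lambda)$
with the following property. If the galaxies are isothermal,
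$|\alpha|\leq\Lambda$, and all the numbers $a_j,b_j,|c_j|,m_j$ belong to
$[1/\Lambda,\Lambda]$, then there are at most $C(\Lambda)N$ bright images.}

The positions and orientations of the disjoint galaxies are arbitrary,
and so is the source, which may lie on a caustic.

\stat{Theorem 2}{Fix the isothermal profile and $0<q\leq3/10$, or
the uniform or shell profile and $0<q<1/2$. There is $\beta>0$ such that for
every large $N$ some lens with $\alpha=0$, consisting of $N$ disjoint
homothetic galaxies with this profile and axis ratio $b_j/a_j=q$, produces
at least $\beta N^2$ non-degenerate bright images.}

\stat{Theorem 3}{A lens consisting of $N$ disjoint galaxies with the
shell profile produces at most $50N^2$ non-degenerate bright images,
for any sizes, masses and shear.}

So for shells the maximal number has the exact order $N^2$.
For the other two profiles we do not obtain a polynomial bound free
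of restrictions on the parameters. The constant in Theorem 1 comes
from a compactness argument and is not explicit.

The estimates in \cite{KN,KL} rest on Fatou's theorem, following
\cite{KS}. This requires $F$, or for one isothermal galaxy its inverse,
to be meromorphic in the plane, which is not the case here.
Recently Lundberg, Rosen and Zhang \cite{LRZ} extended the result of
\cite{KN} to all polynomial equations in $z$ and $\overline z$.
Their theorem does not apply to the isothermal equation, and for uniform
galaxies the elimination of $N$ square roots leads to degrees exponential
in $N$.

Our proof of Theorem 1 counts the fixed points of the second iterate of
$\overline F$. This iterate was used by Witt \cite{Witt} for point
masses, and in \cite{KL} to prove finiteness. The main point is to show that
near a galaxy the iterate cannot be too close to the identity, however
the other galaxies are placed.
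Theorem 2 comes from the phenomenon discovered by Jentzsch and Szeg\H{o}
\cite{Sz1}, that zeros of Taylor polynomials gather along the circle of
convergence. We arrange for one polynomial, which costs $O(N)$ galaxies,
to act as a Taylor polynomial on many scales at once.
Theorem 3 combines the description of the caustic in \cite{BE} with
Khovanskii's use of Rolle's theorem \cite{Kh}.

\head{2. The second iterate}

In sections 2--4 the hypotheses of Theorem 1 are in force. The letter
$C$ denotes various positive constants depending only on $\Lambda$, and
$D(z,r)$ is the open disc with center $z$ and radius $r$.

Put $\e=1/(20\Lambda^3)$ and $d(z)=\dist(z,\bigcup I_j)$. The distance from
$I_j$ to $\partial E_j$ is $a_j-|c_j|\geq10\e$. Thus $d\geq10\e$ at every
bright image, and the segments $I_j$ are at least $20\e$ apart.
In particular, a disc of radius $R$ meets at most $C(1+R)^2$ of them.

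Fix a smooth radial probability density $\psi$ supported in
$|z|\leq\e$. The convolution $F_\e=F*\psi$ is smooth in $\C$ and coincides with $F$
where $d>\e$. We set
$$\sigma=\overline{F_\e},\qquad G(z)=\sigma(\sigma(z))-z,\qquad
\gamma=1+|\partial F_\e|,$$
where $\partial=\partial/\partial z$. Bright images are fixed points of
$\sigma$, hence zeros of $G$. In the open set
$$U=\{z: d(z)>\e,\ d(\sigma(z))>\e\}$$
the function $G$ is holomorphic, and
\begin{equation}\label{Gprime}
G'(z)=F'(z)\overline{F'(\sigma(z))}-1.
\end{equation}

\stat{Lemma 1}{We have $0\leq\overline\partial F_\e\leq C$, and the second
derivatives of $F_\e$ are bounded by $C$. Consequently $|D\sigma|\leq C\gamma$,
and $\gamma$ is $C$-Lipschitz. For $1<p<\infty$,
$$\int_\C|\partial F_\e-\alpha|^p\,dA\leq C_pN,$$
where $dA$ is the area element and $C_p$ depends only on $p$ and $\Lambda$.}

{\em Proof.} The function $F_\e-\alpha z-\overline w$ is the Cauchy transform of
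$\kappa=\sum\nu_j*\psi$. The summands have disjoint supports, so
$0\leq\kappa\leq C$, and $\overline\partial F_\e=\pi\kappa$.
The second derivatives of $\varphi_j*\psi$ are bounded by
$C(1+|z-z_j|)^{-3}$, and the sum of these quantities is at most $C$.
Finally, $\partial F_\e-\alpha$ is $\pi$ times the Beurling transform
of $\kappa$. This transform is bounded on $L^p$ \cite[Chapter II]{St}, and
$\int\kappa^p\,dA\leq C^pN$. This proves the lemma.
\vspace{.1in}

The tidal field $\gamma$ itself need not be bounded independently of $N$.
This is why the dependence on $s$ in Proposition 2 below matters.

\stat{Proposition 1}{The zeros of $G$ in $U$ are isolated.}

\stat{Proposition 2}{There are $\delta>0$ and $A\geq2$, depending only on
$\Lambda$, with the following property. Suppose that $d(z_0)$ and $d(\sigma(z_0))$
are both at least $2\e$, and one of them is at most $3\e$. Put
$s=\gamma(z_0)+\gamma(\sigma(z_0))$. Then $D(z_0,3\delta/s)\subset U$ and
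$$\max_{|z-z_0|\leq\delta/s}|G(z)|\geq\exp(-s^A).$$}

Let us deduce Theorem 1. We may assume that $|\alpha|\neq1$, provided that
we bound the number of all zeros of $G$ at which $d>3\e$ and $d\circ\sigma>3\e$.
Indeed, by Proposition 1 and Rouch\'e's theorem, any finite set of such zeros
survives a small decrease of $|\alpha|$. Now
$G(z)=(|\alpha|^2-1)z+O(1)$, so $G:\C\to\C$ is a smooth proper map of degree $1$.

Choose a smooth function $0\leq\chi\leq1$ which is $0$ where $d\leq2\e$ and
$1$ where $d\geq3\e$, with first and second derivatives bounded by $C$.
Put $\theta=\chi\cdot(\chi\circ\sigma)$. The support of $\theta$ lies in $U$,
and $|\Delta\theta|\leq C\gamma^2$. Every point of the support of
$\Delta\theta$ satisfies the hypotheses of Proposition 2.

Let $\omega$ be a smooth radial probability density supported in the unit disc, and
$\lambda=\log|\cdot|-\omega*\log|\cdot|$. Then
$$\Delta\lambda=2\pi(\delta_0-\omega),\qquad |\lambda(t)|\leq\log^+(1/|t|),$$
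where $\delta_0$ is the unit mass at $0$. The function $\lambda\circ G$
vanishes near infinity. Applying its distributional Laplacian in $U$ to
$\theta$, we obtain
$$\sum_{G(z)=0}\theta(z)=\int\theta\,\omega(G)J_G\,dA
+\frac1{2\pi}\int\lambda(G)\Delta\theta\,dA.$$
Here $J_G$ is the Jacobian, and zeros are counted with multiplicity.
Since $G$ has degree $1$, we have $\int\omega(G)J_G\,dA=1$. So the number
to be estimated is at most
\begin{equation}\label{count}
1+\int(1-\theta)\,\omega(G)|J_G|\,dA+\int|\Delta\theta|\log^+\frac1{|G|}\,dA.
\end{equation}

Divide the plane into unit squares $Q$, and put $\gamma(Q)=\sup_Q\gamma$.
By Lemma 1, $\gamma\geq\gamma(Q)/C$ on $Q$. For two squares let
$$S(Q,Q')=\{z\in Q:\sigma(z)\in Q',\ |G(z)|\leq1\}.$$
Let $\mathcal P$ be the set of pairs $(Q,Q')$ such that $S(Q,Q')\neq\emptyset$
and at least one of $Q,Q'$ meets $\{d\leq3\e\}$. Both integrands in (\ref{count})
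vanish outside the union of the sets $S(Q,Q')$ with $(Q,Q')\in\mathcal P$.

Fix such a pair, and write $s_1=\gamma(Q)+\gamma(Q')$. On $S(Q,Q')$ we have
$|J_G|\leq Cs_1^4$, so this set contributes at most $Cs_1^4$ to the first
integral. For the second one, let $z_0\in S(Q,Q')$ belong to the support
of $\Delta\theta$. The number $s$ of Proposition 2 is comparable to $s_1$.
In $D(z_0,3\delta/s)$ we have $|G'|\leq Cs^2$, and hence $|G|\leq Cs$.
Let $\zeta$ be a point where the maximum in Proposition 2 is attained.
The mean value inequality for the non-negative superharmonic function
$\log(Cs/|G|)$ on $D(\zeta,2\delta/s)$ gives
$$\int_{D(z_0,\delta/s)}\log^+\frac1{|G|}\,dA\leq Cs^{A-2}.$$
The set of these points $z_0$ is covered by at most $Cs_1^2$ such discs. So
$S(Q,Q')$ contributes at most $Cs_1^{A+2}$ to the second integral.
Thus (\ref{count}) does not exceed
\begin{equation}\label{pairs}
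1+C\sum_{(Q,Q')\in\mathcal P}\bigl(\gamma(Q)+\gamma(Q')\bigr)^{A+2}.
\end{equation}

A square $R$ is a member of at most $C\gamma(R)^2$ pairs in $\mathcal P$,
because the other member meets the closed $1$-neighborhood of $\sigma(R)$.
Choose $\gamma_0=\gamma_0(\Lambda)$ so large that $\gamma(R)\geq\gamma_0$ implies
$|\partial F_\e-\alpha|\geq\gamma(R)/2$ on $R$. Let $\mathcal R$ consist of the
squares with $\gamma(R)\geq\gamma_0$ and the squares which meet $\{d\leq3\e\}$.
There are at most $CN$ squares of the second kind. Together with Lemma 1, this gives
$$\sum_{R\in\mathcal R}\gamma(R)^{A+4}\leq CN.$$
Each pair in $\mathcal P$ has a member $R\in\mathcal R$ with
$\gamma(Q)+\gamma(Q')\leq C\gamma(R)$. Indeed, take the member with the larger value of
$\gamma$ if this value is at least $\gamma_0$, and otherwise take one which meets
$\{d\leq3\e\}$. Hence (\ref{pairs}) is at most $CN$, and Theorem 1 follows.

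\head{3. Limit lenses and the proof of Proposition 1}

As $N$ is unbounded, we need to consider lenses with infinitely many galaxies.
By a {\em field} we mean a germ at $0$ of the form
\begin{equation}\label{field}
\Phi(z)=\alpha_0z+\sum_j\bigl(\varphi_j(z)-\varphi_j(0)-\varphi_j'(0)z\bigr).
\end{equation}
Here $\alpha_0\in\C$, and the sum is over a finite or countable, possibly empty,
family of isothermal galaxies. We require that $|c_j|,m_j\in[1/\Lambda,\Lambda]$, and that the
focal segments are at least $20\e$ apart and do not contain $0$.
On a compact set the terms with large $|z_j|$ are $O(|z_j|^{-3})$, so the series converges.
For example, $F(\zeta+z)-F(\zeta)$ is a field if $d(\zeta)>0$.
If $\Phi$ is a field, then so is $\Phi^*(z)=\overline{\Phi(\overline z)}$.

Let $S_\Phi$ be the closed discrete set of all centers and foci. A field continues
analytically, term by term, along every path which avoids $S_\Phi$. We call the
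resulting germs its {\em branches}. By (\ref{profiles}), each $\varphi_j'$ is
two-valued. It changes sign around a focus, where it is unbounded, and both of its
determinations have a simple pole at $z_j$. In particular, a field with at least one
galaxy is not constant.

\stat{Lemma 2}{Let $F_n$ be the functions $F$ of a sequence of lenses, and let
$\zeta_n$ be points such that $d(\zeta_n)\geq\e$ and $F_n'(\zeta_n)$ is bounded.
Then a subsequence of $F_n(\zeta_n+z)-F_n(\zeta_n)$ converges to a field,
uniformly for $|z|\leq\e/2$. If $d(\zeta_n)\leq3\e$, this field has at least one
galaxy, so $F_n'$ cannot tend to $0$ uniformly in discs of fixed radius about
$\zeta_n$.}

{\em Proof.} Translate $\zeta_n$ to $0$, write the functions in the form
(\ref{field}), and number the galaxies in the order of increasing $|z_j|$.
Then the $j$-th term is at most $Cj^{-3/2}$ for $|z|\leq\e/2$.
By the diagonal process we may assume that for each $j$ either the parameters
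$z_j,c_j,m_j$ converge, or the $j$-th galaxy is absent or recedes to infinity.
In the second case the term tends to $0$. The lemma follows by dominated convergence.

\stat{Lemma 3}{Let $\Phi$ and $H$ be fields, and suppose that $\Phi$ has at least
one galaxy. Then $H\circ\Phi$ is not the identity.}

{\em Proof.} Suppose that it is. We first note that if a branch of $\Phi$ takes
a value outside $S_H$, then it is invertible there and its inverse is a branch of $H$.
Indeed, on the Riemann surface of $\Phi$ over $\C\setminus S_\Phi$, the points where
$\Phi\in S_H$ form a closed discrete set. So the given branch can be reached
from the initial one along a path on which $\Phi$ avoids $S_H$. We continue $H$ along
the image of this path, and the identity $H\circ\Phi=\mathrm{id}$ persists.
The same holds with $\Phi$ and $H$ interchanged.

Let $\zeta$ be the center of a galaxy of $\Phi$. Near $\zeta$ there are branches
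$$\Phi(z)=\tau\log(z-\zeta)+h(z),$$
with all determinations of the logarithm, where $\tau\neq0$ and $h$ is holomorphic at
$\zeta$. The function $e^{\Phi/\tau}=(z-\zeta)e^{h/\tau}$ is univalent near $\zeta$.
So these branches have a common inverse $Z$, which is holomorphic in a half-plane
$\Rea(u/\tau)<-M$ and satisfies $0\neq Z'(u)=O(e^{u/\tau})$ there. In this half-plane
choose a ray $L=\{u_0-\tau t:t\geq0\}$ which avoids $S_H$. Along $L$, the function $Z$ is
a branch of $H$. Therefore $H$ is not linear, and so it has a galaxy.
Let $\varphi$ and $m$ be the function and the mass of this galaxy.

Continue $Z$ from $u_0$ to a point near a focus of this galaxy, once around the focus,
and back along the same path. This changes the sign of $\varphi'$, and leaves the other terms
of $H'$ as they were. We obtain a branch $Z_1$ of $H$ along $L$ with
$Z_1'=Z'-2\varphi'$, for one of the determinations of $\varphi'$. Since $Z'$ decays
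exponentially,
$$Z_1'(u)=\pm\frac{2m}{u^2}(1+o(1)),\qquad u\to\infty,\ u\in L.$$
Hence $Z_1(u)$ has a finite limit $b$, and $|Z_1(u)-b|\sim2m/|u|$.
For large $u$ we have $Z_1(u)\notin S_\Phi$. So the local inverses of $Z_1$ are
branches of $\Phi$, continued along the curve $z=Z_1(u)$, and
$$|\Phi'(z)|=\frac1{|Z_1'(u)|}\sim\frac{2m}{|z-b|^2}.$$
But this curve eventually stays in a small punctured disc about $b$. At most one galaxy of
$\Phi$ has a center or a focus at $b$. Its term in $\Phi'$ is $O(1/|z-b|)$,
and the sum of the other terms is holomorphic in the whole disc.
This contradiction proves the lemma.
\vspace{.1in}

Let $z_0\in U$ and $u_0=\sigma(z_0)$, and put
$\Phi_1(z)=F(z_0+z)-F(z_0)$ and $\Phi_2(z)=F(u_0+z)-F(u_0)$. For small $z$ we have
\begin{equation}\label{local}
G(z_0+z)=G(z_0)+\Phi_2^*(\Phi_1(z))-z.
\end{equation}
By Lemma 3, $G$ is not constant near $z_0$. This proves Proposition 1.

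\head{4. Proof of Proposition 2}

The inclusion $D(z_0,3\delta/s)\subset U$ for small $\delta$ follows from Lemma 1.
Suppose that no $A$ has the required property. Then there is a sequence of lenses and
points $z_0$ such that, for its $n$-th member, $|G|\leq\exp(-s^n)$ in $D(z_0,\delta/s)$.
We suppress the index $n$, pass to subsequences when necessary, and write $u_0=\sigma(z_0)$.

Call a sequence of quantities {\em negligible} if, for every $A$, its absolute values
are eventually smaller than $\exp(-s^A)$. As $s\geq2$, a negligible sequence tends to $0$. It
stays negligible when multiplied by $s^C$ or raised to the power $s^{-C}$.
So Hadamard's three circles theorem and Cauchy's estimate give the following principle,
in which the constants $C$ need not be equal.

\vspace{.1in}\noindent
(P) {\em Let $D(\zeta,R)\subset U$, where $s^{-C}\leq R\leq1$, and let $|G|\leq s^C$ in this disc.
If $G$ is negligible in $D(\zeta,s^{-C})$, then $G$ and $G'$ are negligible in
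$D(\zeta,R-s^{-C})$.}
\vspace{.1in}

Wherever $G'$ is negligible, (\ref{Gprime}) shows that
\begin{equation}\label{prod}
|F'(z)|\,|F'(\sigma(z))|\to1.
\end{equation}

We first show that the roles of $z_0$ and $u_0$ can be exchanged. By (\ref{prod}),
$|F'(z_0)|\geq1/(2s)$. Since $F''$ is bounded near $z_0$, the image of $D(z_0,\delta/s)$ under
$\sigma$ contains a disc $D(u_0,s^{-C})$. The identity
$$G(\sigma(z))=\sigma(z+G(z))-\sigma(z)$$
shows that $G$ is negligible in this disc. Moreover, $\sigma(u_0)-z_0=G(z_0)$ is negligible.
Replacing $z_0$ by $u_0$ if necessary, we may therefore assume that
$$2\e\leq d(z_0)\leq3\e,\qquad d(u_0)\geq3\e/2,\qquad
\gamma(z_0)+\gamma(u_0)=s+o(1),$$
and that $G$ is negligible in $D(z_0,s^{-C})$. We distinguish two cases.

\vspace{.1in}
{\em Case 1: $\gamma(z_0)$ is bounded.} Then a disc of fixed radius about $z_0$ lies
in $U$, and $|G|=O(s)$ there. By (P), $G$ and $G'$ tend to $0$ in a smaller disc of
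fixed radius. (In this case the constants may depend also on the bound for $\gamma(z_0)$.)

If $\gamma(u_0)$ is bounded too, we apply Lemma 2 at $z_0$ and at $u_0$ and pass to the limit
in (\ref{local}). We obtain two fields which contradict Lemma 3.
If $\gamma(u_0)\to\infty$, then $F'\circ\sigma\to\infty$ uniformly in our disc.
By (\ref{prod}), $F'\to0$ there, contrary to Lemma 2.

\vspace{.1in}
{\em Case 2: $\gamma(z_0)\to\infty$.} By (\ref{prod}), $\gamma(u_0)$ is bounded, so
$|F'(z_0)|\sim s$. Let $I$ be the focal segment nearest to $z_0$, let $m$ be the mass of
its galaxy, and put $B=\{z:\dist(z,I)\leq5\e\}$. This set is convex, and by Lemma 1
$$|F_\e(z)-F_\e(z')-F'(z_0)(z-z')|\leq C|z-z'|,\qquad z,z'\in B.$$
Thus $F_\e$ is an orientation-preserving diffeomorphism on $B$. The map $\sigma$ is $2s$-Lipschitz on $B$,
and the image of any disc $D(\zeta,r)\subset B$ contains $D(\sigma(\zeta),rs/2)$.
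Also $\gamma\leq Cs$ on $\sigma(B)$, whence $|G|\leq Cs^2$ on $B$.

Let $\Gamma$ be the closed convex curve $\dist(z,I)=d(z_0)$, oriented counterclockwise. Put
$$W=\{z\in B:d(\sigma(z))\leq\e\},\qquad R(z)=\dist(z,W),$$
with $R=\infty$ if $W$ is empty. For $z\in\Gamma$, the disc with center $z$ and radius
$\min\{R(z),\e\}$ lies in $U\cap B$. We move along $\Gamma$ from $z_0$ and stop at the first
point $z'$ where $R(z')\leq\e$, if there is one; possibly $z'=z_0$. The length of $\Gamma$ is at most $C$.
So a bounded number of applications of (P), to discs of radius $\e$, shows that $G$ is negligible
in the $s^{-C}$-neighborhood of the arc traversed.

Suppose that $z'$ exists. Let $z''\in W$ be a point with $|z''-z'|=R(z')$. We have
$d(\sigma(z'))\geq3\e/2$. For $z'=z_0$ this was assumed. Otherwise $R(z')=\e$, and then
$d>\e$ throughout $D(\sigma(z'),\e s/2)$. So there is $\zeta\in[z',z'']$ with
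$d(\sigma(\zeta))=3\e/2$. Then $|\zeta-z''|\geq2r$, where $r=\e/(8s)$, and therefore
$$D(\zeta,r)\subset D(z',R(z')-r).$$
By (P), $G'$ is negligible in $D(\zeta,r)$, and (\ref{prod}) gives $F'\circ\sigma\to0$ there.
Thus $F'\to0$ in $D(\sigma(\zeta),\e/16)$. This contradicts Lemma 2.

Hence $z'$ does not exist, and $G$ is negligible on all of $\Gamma$. Now we use the positivity of
the masses. We have $G=F_\e^*\circ F_\e-\mathrm{id}$, and $\overline\partial F_\e^*\geq0$ by Lemma 1.
Integration by parts and Green's formula give
$$\frac1{2\pi i}\int_\Gamma G\,dF
=\frac1{2\pi i}\int_{F(\Gamma)}F_\e^*(u)\,du+\frac1{2\pi i}\int_\Gamma F\,dz
=\frac1\pi\int\overline\partial F_\e^*\,dA+m\geq\frac1\Lambda,$$
where the area integral is over the interior of $F(\Gamma)$.
But $|F'|\leq2s$ on $\Gamma$, so the left hand side is negligible.
This last contradiction proves Proposition 2.

\head{5. Proof of Theorem 2}

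Let $E=\{x+iy:x^2+y^2/q^2\leq1\}$ and $c=\sqrt{1-q^2}$, and let $\varphi$ be the function of this
galaxy, with mass $1$. We write $T_k$ for the Taylor polynomial of degree $k$ of
$\varphi$ at a point $p$.

\stat{Lemma 4}{There are a point $p\notin E$, a disc $V$ whose closure does not meet $E\cup\{p\}$,
and $\beta_0>0$, such that for all large $k$ the function $\varphi-T_k$ has at least
$\beta_0k$ zeros in $V$, counted with multiplicity.}

{\em Proof.} Let $I'=(0,c)$ for the isothermal profile, and $I'=(-c,c)$ for the other two.
By (\ref{profiles}), $\varphi$ continues analytically across $I'$. Let $x_0$ be the midpoint of
$I'$, let $\ell$ be half its length, and put $h=q\sqrt{1-x_0^2}$, so that $x_0\pm ih\in\partial E$.
The inequality $\ell^2>3h^2$ means $3q^4+10q^2<1$ in the isothermal case and $q<1/2$ in the others.
So it holds by assumption, and we may write it as
$$\sqrt{\ell^2+h^2}-h>h.$$
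It says that the circle with center $x_0+ih$ through the ends of $I'$ has its lowest point
outside $E$.

Let $e=0$ in the isothermal case and $e=c$ otherwise. Choose $p\notin E$ close to $x_0+ih$, and
nearer to $e$ than to the other end of $I'$. Put $\rho=|p-e|$ and $D=D(p,\rho)$. The point $p-i\rho$
still lies in the lower half-plane and outside $E$. Let $V$ be a small disc about this point.

The Taylor series $\sum t_k(z-p)^k$ of $\varphi$ converges in $D$ to a function $\varphi_1$ whose
only singularity on $\partial D$ is $e$. There $\varphi_1'$ has a simple pole or, for the uniform
profile, it is a constant plus $(z-e)^{-1/2}$ times a function which is holomorphic in $\overline D$ and non-zero at $e$.
In both cases Darboux's method \cite[Theorem 8.4]{Sz2} gives $t_{k-1}/t_k\to e-p$. Hence
$|t_k|^{1/k}\to1/\rho$, and by dominated convergence
$$\frac{T_k(z)}{t_k(z-p)^k}\to\sum_{l=0}^\infty\left(\frac{e-p}{z-p}\right)^l
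=\frac{z-p}{z-e},\qquad|z-p|>\rho.$$
In $V\cap D$ we have $\varphi-T_k\to\varphi-\varphi_1$. This limit is not identically zero,
because $\varphi$ jumps across $I'$ while $\varphi_1$ does not. It follows that
$$\frac1k\log|\varphi(z)-T_k(z)|\to\log^+\frac{|z-p|}\rho$$
almost everywhere in $V$. The functions on the left are subharmonic and uniformly bounded above,
so they converge in $L^1_{\mathrm{loc}}(V)$ \cite[Theorem 4.1.9]{Ho}. Therefore their Riesz measures
converge weakly to the normalized arc length on $\partial D$, restricted to $V$.
This proves the lemma.
\vspace{.1in}

We move $p$ to the origin, keeping the notation $E,V,\varphi,T_k$. For large $N$ put
$k=[N/4]$ and $n=N-2k-3$, and let $R=\varphi-T_k$. Enlarging $V$ slightly, we may assume that $R\neq0$ on
$\partial V$. For large $t>0$ the sets $t^jE$ and $t^j\overline V$, $1\leq j\leq n$, are pairwise
disjoint. Consider
$$\Psi(z)=\sum_{j=1}^nt^{j(k+1/2)}R(t^{-j}z).$$
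We have $R(z)=O(z^{k+1})$ at $0$ and $R(z)=O(z^k)$ at infinity. So for each $i$, $1\leq i\leq n$,
$$t^{-i(k+1/2)}\Psi(t^i\zeta)=R(\zeta)+O(t^{-1/2}),\qquad\zeta\in\overline V,\quad t\to\infty.$$
Fix $t$ so large that, by Rouch\'e's theorem, $\Psi$ has at least $\beta_0k$ zeros in each of the $n$ discs
$t^iV$, and none on their boundaries.

The function $t^{j(k+1/2)}\varphi(t^{-j}z)$ belongs to the galaxy $t^jE$ with mass $t^{j(k+3/2)}$.
Thus $\Psi$ is the sum of the functions of $n$ disjoint galaxies and of a single polynomial
$P(z)=\sum_{r=0}^kp_rz^r$. We imitate $P$ by $K=2k+3$ distant masses. Let $\eta=e^{2\pi i/K}$, let $X$ be
large, and put
$$\mu_l=\mu-\frac2K\Rea\sum_{r=0}^kp_rX^{r+1}\eta^{l(r+1)},\qquad1\leq l\leq K.$$
We choose $\mu=O(X^{k+1})$ so that all $\mu_l$ are positive. In the expansion
$$\sum_{l=1}^K\frac{\mu_l}{z-X\eta^l}
=-\sum_{r=0}^\infty\frac{z^r}{X^{r+1}}\sum_{l=1}^K\mu_l\eta^{-l(r+1)}$$
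the terms with $r\leq k$ add up to $P(z)$, and the others to $O(1/X)$, uniformly on compact sets.
Fix a large $X$, and replace the point masses by sufficiently small homothetic copies of $E$ with the same
masses. We obtain $N$ disjoint galaxies, which do not meet the closed discs $t^i\overline V$. The sum $\Psi_1$ of their functions
still has at least $\beta_0k$ zeros in each disc $t^iV$, and none on the boundaries.

Finally, multiply all masses by a number $M$ so large that $M|\Psi_1(z)|>|z|+1$ on these boundaries.
Then the map $z\mapsto M\Psi_1(z)-\overline z$ has degree at least $\beta_0k$ on each $t^iV$, with respect to
every point of the unit disc. By Sard's theorem we can choose $w$ in this disc so that $-\overline w$ is a regular value.
Then (\ref{lens}), with $\alpha=0$, has at least $\beta_0kn$ non-degenerate solutions outside the galaxies.
As $kn\sim N^2/8$, Theorem 2 is proved.

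\head{6. Proof of Theorem 3}

For shells, $F'$ is a rational function of degree $2N$ with simple poles. The function
$K=(F'')^2/(F')^3$ has simple poles at the same points. Its other poles lie at the zeros of $F'$,
and their order is at most three times the order of the zero. So $1\leq\deg K\leq8N$.
Let $\Omega$ be the complement of the ellipses, $g(z)=z-\overline{F(z)}$, and $\Gamma=\{z:|F'(z)|=1\}$.

A finite set of non-degenerate images persists under small changes of $F$. Multiplying $F$ by a generic real
number close to $1$, we may assume that $|\alpha|\neq1$, that $F''\neq0$ on $\Gamma$, and that $\Gamma$ contains no
$\partial E_j$. We may also assume that the algebraic curves
$$F'(z)(F')^*(\zeta)=1\qquad\mbox{and}\qquad K(z)=K^*(\zeta)$$
have no common component. Indeed, under this scaling the second curve does not change, while the first moves in a
pencil without fixed components. The curves have bidegrees $(2N,2N)$ and at most $(8N,8N)$, so
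$K$ is real at no more than $32N^2$ points of $\Gamma$.

After a small change of $w$, the value $0$ is regular for $g$ and does not belong to $g(\partial\Omega)$.
Choose $\vartheta$ so that the line $e^{i\vartheta}\R$ is transversal to $g$ and to $g|_{\partial\Omega}$, and put
$h=\Ima(e^{-i\vartheta}g)$. Then $\{z\in\overline\Omega:h(z)=0\}$ is a smooth curve containing all the images.
It has two ends at infinity, and its other ends lie on $\partial\Omega$. Between two consecutive zeros of $g$ on
this curve, Rolle's theorem gives a point where $dg$ annihilates the tangent vector, and so a point of $\Gamma$.
Hence the number of images is at most
\begin{equation}\label{rolle}
n_1+\frac{n_2}2+1,
\end{equation}
where $n_1$ and $n_2$ are the numbers of zeros of $h$ on $\Gamma\cap\Omega$ and on $\partial\Omega$.

Parametrize $\partial E_j$ as $z=z_j+A_jt+B_j/t$ with $|t|=1$. Then $|F'|^2-1$ and the derivative of $h$ with respect
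to $\arg t$ are rational functions of $t$, of degrees at most $8N$ and $8N+2$. So $n_2\leq N(8N+2)$ by
Rolle's theorem, and $\Gamma\cap\Omega$ consists of closed curves and at most $8N^2$ arcs.

As in \cite{BE}, parametrize $\Gamma$ locally by $F'(z(t))=e^{it}$, with $t$ real. Then $z'=iF'/F''$ and
$$\frac d{dt}g(z(t))=2ie^{-it/2}\Ima\bigl(e^{it/2}z'(t)\bigr).$$
So the derivative of $h$ along $\Gamma$ can vanish only where $F'=-e^{-2i\vartheta}$, or where
$(e^{it/2}z')^2=-1/K$ is positive. These are at most $2N+32N^2$ points. Another application of Rolle's theorem gives
$n_1\leq40N^2+2N$. Thus (\ref{rolle}) is at most $44N^2+3N+1\leq50N^2$.

\head{7. Remarks}

1. The order $N$ in Theorem 1 cannot be improved. Take $N$ equal galaxies with major axes on the real line and
centers $2^jL$, and let $\alpha=1$, $w=0$. On the real line, outside the galaxies, (\ref{lens}) reads
$\sum\varphi_j(x)=0$. At a real vertex of $E_j$ the terms other than $\varphi_j$ add up to $O(1/L)$, uniformly in $j$ and $N$.
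So for large $L$ the sum changes sign in each of the $N-1$ gaps.
\vspace{.1in}

2. In Theorem 1 the galaxies may overlap, if their focal segments stay at least $1/\Lambda$ apart.
After a decrease of $\e$ the proof is the same. On the other hand, Lemma 3 depends on the isothermal profile and on the condition
$c_j\neq0$. It fails for a round galaxy, and also for a uniform ellipse with a suitable shear, since both can produce an
Einstein ring \cite{FKK}.
\vspace{.1in}

3. In the lenses of Theorem 2 the sizes and masses range over many orders of magnitude, and by Theorem 1 isothermal examples of this kind
cannot stay in a fixed range. The construction needs a circle of convergence which passes through the galaxy and comes out on the
other side. We do not know whether a linear bound, free of restrictions on sizes and masses, holds for galaxies that are
sufficiently close to round.
\vspace{.1in}

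4. It remains open whether Theorem 3 holds, with some constant, for the isothermal and uniform profiles.
For these profiles $F'$ is a sum of $N$ radicals. In one real variable, polynomial bounds for the number of zeros of sums of radicals were recently
obtained in \cite{BKLNZ}. The proof in section 6 would need a bound of this kind for two equations in the plane.

\end{document}
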